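\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\al{\alpha}
\def\vep{\varepsilon}
\def\cP{\mathcal P}
\def\cN{\mathcal N}
\def\cM{\mathcal M}
\def\cA{\mathcal A}
\def\cO{\mathcal O}
\def\cT{\mathcal T}
\def\HG{\mathsf{HG}}
\def\one{\mathbf 1}
\def\dif{\,\mathrm d}
\DeclareMathOperator{\cum}{cum}

\begin{document}

\title[Limit laws for all subgraph counts]{Limit laws for all connected subgraph counts in the hyperbolic random geometric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60D05, 60F05. Secondary 05C80, 60G70, 03C64.}
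\keywords{hyperbolic random geometric graph, subgraph counts, stable limit theorem, Poisson $U$-statistics, o-minimality}

\begin{abstract}
We prove that the number of copies of any fixed connected graph in the hyperbolic random geometric graph has a non-degenerate limit law after centering and scaling. This holds in every dimension and for every value of the parameter $\al$, jointly with the largest number of copies through one vertex. The limit is Gaussian exactly when this maximum is negligible. The scale is regularly varying, and its index $\sigma$ is the value of an explicit piecewise linear optimization problem. If the optimal copies have small diameter, which is the case for every graph when the degrees have finite variance, then the limit is stable with index $1/\sigma$, and the maximum is either negligible or Fr\'echet. The proof combines a truncation theory for Poisson $U$-statistics with the o-minimality of the real exponential field.
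\end{abstract}

\maketitle

\section{Introduction}

The hyperbolic random geometric graph (HRGG) of Krioukov et al.~\cite{K} derives power-law degrees and strong clustering from a single geometric rule, and it is a standard model for complex networks. To judge whether a small pattern is unusually frequent in a network, one needs the distribution of its count in such a model. We show that the count of every connected pattern has a limit law, and we determine its scale.

We use the $d$-dimensional model of \cite{OY,HOT}. Fix $d\ge2$ and $\al>0$, put $D:=d-1$, and let $R_n:=\frac2D\log n$ for real $n>1$. The vertex set $\cP_n$ is a Poisson process with $n$ expected points in the ball $B(o,R_n)$ of the hyperbolic space of curvature $-1$. The direction $\theta$ of a point has the uniform law $\pi$ on the unit sphere $S^D$. Independently, its distance $r$ from $o$ has density
$$
\frac{\sinh^D(\al r)}{\int_0^{R_n}\sinh^D(\al s)\dif s},\qquad 0\le r\le R_n .
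$$
The graph $\HG(R_n;\al)$ joins two points when their hyperbolic distance is at most $R_n$. We call $w:=e^{D(R_n-r)/2}\in[1,n]$ the \emph{weight} of a point. The weights are approximately Pareto with exponent $2\al$, and, up to a constant factor, two points are adjacent when $|\theta-\theta'|^D\le ww'/n$; see Lemma \ref{l:geom}.

Limit laws for subgraph counts in this model are known for special families. Owada and Yogeshwaran \cite{OY} proved a central limit theorem for trees when $\al$ is large enough. Hirsch, Owada and Tong \cite{HOT} obtained functional stable and Fr\'echet limits for stars, and for $m$-cliques when $\frac{2m-3}{2m-2}<\al<1$. They left open the cliques with smaller $\al$, and they posed the treatment of general subgraphs as a problem. For the related age-dependent random connection model, stable and normal limits for trees and cliques were proved in \cite{HO,HLO}, and \cite{HLO} describes a unified theory for arbitrary subgraphs as out of reach.

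For general patterns, the closest work is that of Michielan, Stegehuis and Walter \cite{MSW} on geometric inhomogeneous random graphs. Extending the method of \cite{HLS}, they bound the count through an optimization problem over weights and distances. They also obtain laws of large numbers for Hamiltonian patterns in certain regimes. Our exponents use their objective function, but additional constraints are needed to obtain the typical size of the count; see Example \ref{ex}.

We prove three results, for every connected graph $H$. Theorem \ref{t:main} gives a non-degenerate limit law for all $d$ and all $\al$, including critical values, and characterizes when it is Gaussian. Theorem \ref{t:exp} determines the polynomial orders of the count and of its fluctuations. Theorem \ref{t:stable} identifies the limit as a stable law under a locality condition, which holds for every $H$ when $\al>1$.

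The difficulty is that the dominant copies of a general graph can involve many hubs, with different weights and at different mutual distances. There may also be a continuum of equally important configurations. We do not enumerate them. Instead, we truncate the count in such a way that every quantity involved is an integral of a function definable in the real exponential field. A bounded integral of this kind cannot oscillate as $n\to\infty$, and we convert this fact into weak convergence. Tightness follows because a large HRGG contains many independent thinned copies of a smaller one.

Section \ref{s:main} proves the general limit theorem, Section \ref{s:exp} computes the exponents, and Section \ref{s:stable} treats stable and Fr\'echet limits. The Appendix contains the facts on hyperbolic geometry and on definable functions.

We write $\Rightarrow$ for weak convergence, $x_\pm$ for positive and negative parts, and
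$$
\ell(x):=\frac{x}{1+x},\qquad x\ge0 .
$$
The positive constants $c,C$ may change from line to line and never depend on $n$. \emph{Definable} means first-order definable, with parameters, in $(\R,+,\cdot,<,\exp)$.

\section{Subgraph counts}\label{s:main}

Fix a connected graph $H=(V,E)$ with $k\ge2$ vertices. A \emph{copy} of $H$ is an injective map $V\to\cP_n$ that sends edges to edges; it need not be induced. Let $\cN_n$ be the number of copies, and let $\cM_n$ be the largest number of copies that contain one common vertex.

\begin{theorem}\label{t:main}
Let $d\ge2$ and $\al>0$.\\
$(i)$ There are a regularly varying function $a_n>0$ and constants $b_n$ such that, as $n\to\infty$,
\begin{equation}\label{e:main}
\Big(\frac{\cN_n-b_n}{a_n},\ \frac{\cM_n}{a_n}\Big)\Rightarrow (Z,Y)\quad\text{in }\R\times[0,\infty),
\end{equation}
where $Z$ is not almost surely constant. The convergence holds jointly for any finite collection of connected graphs, each with its own $a_n$ and $b_n$.\\
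$(ii)$ $Z$ is Gaussian if and only if $Y=0$ almost surely.\\
$(iii)$ For given $H$ and $d$, the set of $\al$ for which $Z$ is Gaussian is a finite union of points and intervals.
\end{theorem}

\begin{remark}
$(i)$ Part $(ii)$ is an analogue of L\'evy's criterion for sums of independent variables. Part $(iii)$ says that there are only finitely many transitions between Gaussian and non-Gaussian behavior.

\noindent $(ii)$ The centering $b_n$ is a truncated mean. Outside the setting of Theorem \ref{t:stable}, we do not give a non-Gaussian limit in closed form. We also do not consider the process-level versions studied in \cite{HOT}.
\end{remark}

Section \ref{s:mom} collects moment bounds for Poisson $U$-statistics. Section \ref{s:trunc} constructs the truncation, Section \ref{s:conv} proves that truncated statistics converge, and Section \ref{s:proof} applies these results to the HRGG. In Sections \ref{s:mom} and \ref{s:trunc}, constants depend only on the orders and the number of the kernels involved.

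\subsection{Moments}\label{s:mom}

Let $\cP$ be a Poisson process with a finite diffuse intensity measure $\mu$. A \emph{kernel of order $k$} is a bounded measurable real function $h$ of finite sets that vanishes on sets with more than $k$ points. We call
$$
U_h=U_h(\cP):=\sum_{A\subseteq\cP}h(A)
$$
a \emph{Poisson polynomial}. Write $\int F(A)\dif A:=\sum_{j\ge0}\frac1{j!}\int F(\{x_1,\dots,x_j\})\dif\mu^j$. The Mecke formula \cite[Chapter 4]{LP} then reads
$$
\E\sum_{A\subseteq\cP}F(A,\cP\setminus A)=\int\E F(A,\cP)\dif A .
$$
Define
$$
g_h(B):=\int h(B\cup A)\dif A,\qquad \iota(h):=\sup_{B\ne\emptyset}g_{|h|}(B),\qquad v(h):=\mathrm{Var}(U_h)=\int_{B\neq\emptyset}g_h(B)^2\dif B .
$$
We call $\iota(h)$ the \emph{influence} of $h$. Note that $\sqrt v$ is a seminorm, that $v(h)\le v(|h|)$, and that $v(h+h')\ge v(h)+v(h')$ for $h,h'\ge0$.

If $h\ge0$, $h(\emptyset)=0$ and $p\ge2$ is an integer, put
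$$
\Gamma_p(h):=\sum_{x\in\cP}\Big(\sum_{A:\,x\in A\subseteq\cP}h(A)\Big)^p .
$$
This is a Poisson polynomial of order $pk$, whose kernel is
$$
h^{[p]}(A):=\sum_{A_1\cup\dots\cup A_p=A}|A_1\cap\dots\cap A_p|\prod_i h(A_i).
$$

\begin{lemma}\label{l:mom}
$(i)$ For $m\ge2$, the cumulants satisfy
$$
|\cum(U_{h_1},\dots,U_{h_m})|\le C\,\E U_{|h_1|}\prod_{j\ge2}\iota(h_j),\qquad |\cum_m(U_h)|\le C\,v(|h|)\,\iota(h)^{m-2}.
$$
They are non-negative if the kernels are.\\
$(ii)$ If $h\ge0$ and $h(\emptyset)=0$, then $\iota(h^{[p]})\le C\iota(h)^p$ and
$$
\int_{B\ne\emptyset}g_h(B)^p\dif B\le\E\Gamma_p(h)\le k\cum_p(U_h).
$$
$(iii)$ If $h\ge0$, then $v(h)\le2^k\iota(h)\E U_h$ and
$$
\E\ell(U_h)\ge\frac{\E U_h}{1+\E U_h+2^k\iota(h)} .
$$
$(iv)$ Let $X$ be a finite sum of non-negative random terms. Let $X'$ be a subsum in which, given the terms, each is kept with probability at least $\lambda$. Then $\E\ell(X')\ge\lambda\,\E\ell(X)$.
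\end{lemma}

\begin{proof}
By the Mecke formula, expectations factorize over disjoint sets of points. Therefore the joint cumulant equals $\E\sum\prod_ih_i(A_i)$, where the sum runs over the tuples of subsets of $\cP$ whose intersection graph is connected. Such a tuple can be ordered, starting from any member, so that each set meets the union of the earlier ones. For a fixed finite set $F$, the sets $A\subseteq\cP\cup F$ that meet $F$ have expected total $|h|$-weight at most $2^{|F|}\iota(h)$. Summing out the sets in reverse order, until one or two remain, proves $(i)$.

The same argument bounds $\iota(h^{[p]})$, starting from a set $A_i$ that meets the fixed set $B$. A tuple with a common point is connected, which gives the upper bound on $\E\Gamma_p$. The tuples $A_i=B\cup C_i$ with disjoint $C_i$ give the lower bound.

For $(iii)$, use $\int g_h(B)\dif B\le 2^k\E U_h$ and the Cauchy--Schwarz bound $(\E U)^2\le\E\ell(U)\,\E[U(1+U)]$. For $(iv)$, use $\ell(X')\ge X'/(1+X)$.
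\end{proof}

\subsection{Truncation}\label{s:trunc}

Let $h\ge0$ have order $k$, with $h(\emptyset)=0$. We measure the fluctuations of $U_h$ at scale $s>0$ by
$$
\psi(h,s):=\E\,\ell\big(\Gamma_2(h)/s^2\big).
$$
The following construction is a version of the recursive truncations of \cite{KS,LZ}; see also \cite{BDM}.

Start with $q_{k+1}:=h$. For $j=k,k-1,\dots,1$, choose a measurable function $\hat g$ within a factor $2$ of $g_{q_{j+1}}$, and call a $j$-set $B$ \emph{bad} if $\hat g(B)>s$. Put $q_j(A):=s$ if $A$ is a bad $j$-set, $q_j(A):=0$ if $A$ strictly contains a bad $j$-set, and $q_j(A):=q_{j+1}(A)$ otherwise. By downward induction,
\begin{equation}\label{e:infl}
g_{q_j}(B)\le2s\quad\text{whenever }|B|\ge j .
\end{equation}
Define $h^s(A):=h(A)\one\{A\text{ has no bad subset}\}$ and $\Psi(s):=v(q_1)/s^2$. Then
$$
q_1(A)=h^s(A)+s\,\one\{A\text{ is a minimal bad set}\}.
$$

\begin{proposition}\label{p:trunc}
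$(i)$ We have $\iota(h^s)\le2s$ and $v(h^s)\le s^2\Psi(s)$. The minimal bad sets have measure at most $\Psi(s)$, so $\cP$ has a bad subset with probability at most $\Psi(s)$.\\
$(ii)$ There is $C_0=C_0(k)\ge1$ such that $C_0^{-1}\psi(h,s)\le1\wedge\Psi(s)\le C_0\psi(h,s)$.
\end{proposition}

\begin{proof}
Part $(i)$ follows from \eqref{e:infl} and the fact that $g_{q_1}\ge s$ on minimal bad sets. It gives
$$
\psi(h,s)\le\Psi(s)+\E\Gamma_2(h^s)/s^2\le(k+1)\Psi(s).
$$

For the converse, put $X_B(\cP):=s^{-1}\sum_{A\subseteq\cP}h(B\cup A)$. We show by downward induction on $j=|B|$ that
\begin{equation}\label{e:bad}
\E\ell(X_B(\cP))\ge c\quad\text{for every bad set }B .
\end{equation}
The polynomial $X:=s^{-1}\sum_{A\subseteq\cP}q_{j+1}(B\cup A)$ has mean at least $1/2$ and influence at most $2$. Hence $\E\ell(X)\ge c$ by Lemma \ref{l:mom} $(iii)$. Let $\Omega$ be the event that $B\cup A$ is bad for some non-empty $A\subseteq\cP$. Outside $\Omega$ we have $X\le X_B(\cP)$, and so
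$$
c\le\E\ell(X_B(\cP))+\P(\Omega).
$$
Let $\cP'$ be an independent copy of $\cP$. On $\Omega$, select such a set $A$ as a function of $\cP$. Then $X_B(\cP\cup\cP')\ge X_{B\cup A}(\cP')$. The induction hypothesis and Lemma \ref{l:mom} $(iv)$, applied to a $1/2$-thinning, give
$$
c\,\P(\Omega)\le\E\ell(X_B(\cP\cup\cP'))\le2^k\,\E\ell(X_B(\cP)).
$$
This proves \eqref{e:bad}; for $j=k$ the event $\Omega$ is empty.

If $\cP$ has a bad subset $B$, then $\Gamma_2(h)$, evaluated on $\cP\cup\cP'$, is at least $s^2X_B(\cP')^2$. Since $\ell(x^2)\ge\ell(x)^2$, the same reasoning shows that $\cP$ has a bad subset with probability at most $C\psi(h,s)$. If it has none, then $\Gamma_2(q_1)=\Gamma_2(h)$. Finally, $\Gamma_2(q_1)/s^2$ has mean at least $\Psi(s)$ and influence at most $C$. Lemma \ref{l:mom} $(iii)$ now gives
$$
c\,(1\wedge\Psi(s))\le\E\ell(\Gamma_2(q_1)/s^2)\le C\psi(h,s).\qedhere
$$
\end{proof}

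In particular, by Chebyshev's inequality,
\begin{equation}\label{e:conc}
\psi(h_n,s_n)\to0\quad\Longrightarrow\quad (U_{h_n}-c_n)/s_n\to0\text{ in probability, for some constants }c_n .
\end{equation}

\subsection{Convergence of truncated polynomials}\label{s:conv}

A family $(\mu_z,h_z)$ is \emph{definable} if each $\mu_z$ has a density on a fixed Euclidean space, the orders are bounded, and the density and the kernel are definable functions of $z$ and of the points. By Lemma \ref{l:int}, the integral of a non-negative definable function is within any prescribed factor greater than $1$ of a definable function of the parameters.

This has two consequences. First, for a definable family, the truncation of Section \ref{s:trunc} can be chosen definably in $(z,s)$. Second, since definable functions of one variable are eventually monotone,
\begin{equation}\label{e:noosc}
\text{if $f$ is definable and $\textstyle\int|f(n,x)|\dif x$ is bounded, then $\textstyle\int f(n,x)\dif x$ converges as $n\to\infty$.}
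\end{equation}
This gives convergence of moments. That is not enough, because the laws of Poisson polynomials need not be determined by their moments. We therefore approximate bounded functions of polynomials by other polynomials.

Call a definable family \emph{tame} if $g_{|h_z|}(B)$ is bounded uniformly in $z$ and $B$, including $B=\emptyset$. By Lemma \ref{l:mom} $(i)$, it is equivalent that for all $p$ and $r$ the moment $\E U_{|h_z|}(\cP\cup B)^p$ be bounded uniformly in $z$ and $|B|\le r$. Hence tame polynomials form an algebra. Moreover, if $h_z$ is tame and $Q_{z,A}$ is a tame polynomial with parameter $(z,A)$, then the Mecke formula shows that
\begin{equation}\label{e:comp}
\sum_{A\subseteq\cP}h_z(A)\,Q_{z,A}(\cP\setminus A)\quad\text{is tame.}
\end{equation}
Let $\cA$ be the set of families of random variables that, for every $p<\infty$, can be approximated arbitrarily well by tame polynomials in the norm $\sup_z\|\cdot\|_p$. By H\"older's inequality, $\cA$ is an algebra, and it is closed under such approximation. If the parameter is $n$, then \eqref{e:noosc} shows that $\E X_n$ converges for every $X\in\cA$.

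\begin{lemma}\label{l:alg}
If $h\ge0$ is tame and $\varphi$ is bounded and continuous on $[0,\infty)$, then $\varphi(U_h)\in\cA$.
\end{lemma}

\begin{proof}
We use induction on the order $k$, for all parameter sets at once. By tightness and the Stone--Weierstrass theorem, it suffices to treat $\varphi(u)=e^{-\lambda u}$ with $\lambda>0$. The factor $e^{-\lambda h(\emptyset)}$ is bounded and definable. This settles the case $k=0$ and allows us to assume $h(\emptyset)=0$.

Write $U=U_h$. Let $W_A(\cP)$ be the total weight of the subsets of $\cP\cup A$ that meet $A$. It is a tame polynomial of order $k-1$ with parameter $(z,A)$. Take a continuous function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,K]$ and $0$ on $[2K,\infty)$, and put
$$
U^\flat:=\sum_{A\subseteq\cP}h(A)\,\chi\big(W_A(\cP\setminus A)\big).
$$
The Mecke formula and Markov's inequality give $\E|U-U^\flat|\le C/K$.

By induction, there is a tame $Q_A$ such that $\Delta_A:=\chi(W_A)-Q_A$ satisfies $\sup_{z,A}\|\Delta_A\|_{2p}\le\vep$. Jensen's inequality and the Mecke formula yield
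$$
\E\Big|\sum_{A\subseteq\cP}h(A)\Delta_A(\cP\setminus A)\Big|^p\le\int h(A)\,\E\big[U(\cP\cup A)^{p-1}|\Delta_A(\cP)|^p\big]\dif A\le C\vep^p .
$$
Thus $U^\flat\in\cA$, by \eqref{e:comp}.

Next we argue as in the deletion method \cite{JR}. Each set that contributes to $U^\flat$ meets sets of total weight at most $2K$. Choosing disjoint contributing sets one after another shows that
$$
\prod_{j=0}^{m-1}(U^\flat-2Kj)_+\le\sum_{A_1,\dots,A_m\subseteq\cP\text{ disjoint}}\ \prod_ih(A_i).
$$
The right-hand side has mean $(\E U)^m$, so $\P(U^\flat\ge(2K+1)m)\le(\E U/m)^m$. Hence all exponential moments of $U^\flat$ are bounded uniformly in $z$. The Taylor series of $e^{-\lambda U^\flat}$ therefore converges in every $L^p$, uniformly in $z$, and $e^{-\lambda U^\flat}\in\cA$. Since $\E|e^{-\lambda U}-e^{-\lambda U^\flat}|^p\le C\lambda/K$, letting $K\to\infty$ completes the proof.
\end{proof}

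\begin{proposition}\label{p:conv}
Let $(\mu_n,h_n)$ be a definable family such that $\iota(h_n)$ and $v(|h_n|)$ are bounded. Then $U_{h_n}-\E U_{h_n}$ converges in distribution, together with all its moments.
\end{proposition}

\begin{proof}
We omit the index $n$ from kernels, assume $h(\emptyset)=0$, and write $\bar U:=U-\E U$. All moments of $\bar U_h$ are bounded by Lemma \ref{l:mom} $(i)$. It is thus enough to show that the characteristic functions converge. We split $\bar U_h$ into a Gaussian part and an asymptotically independent tame part; compare \cite{BP}.

Let $\hat g$ be definable and within a factor $2$ of $g:=g_{|h|}$. Put
$$
h_\vep(A):=h(A)\one\{\hat g(B)\le\vep\text{ for all }\emptyset\ne B\subseteq A\}.
$$
Then
\begin{equation}\label{e:split}
\iota(h_\vep)\le2\vep,\qquad\int|h-h_\vep|\dif A\le\int_{B\ne\emptyset}g(B)\one\{g(B)>\vep/2\}\dif B\le\frac{2v(|h|)}{\vep}.
\end{equation}
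In particular, the positive and negative parts of $h-h_\vep$ are tame.

By \eqref{e:noosc}, both $v(h_\vep)$ and $v(|h_\vep|)$ converge. Let $v_\vep$ be the limit of the latter, and let $v_0:=\lim_{\vep\downarrow0}v_\vep$. Choose $\vep_n\to0$ so slowly that $v(|h_{\vep_n}|)\to v_0$. Superadditivity of $v$ gives
\begin{equation}\label{e:mid}
\limsup_{n\to\infty}v(h_\vep-h_{\vep_n})\le v_\vep-v_0 .
\end{equation}
It follows that the variance of $G_n:=\bar U_{h_{\vep_n}}$ converges. Its higher cumulants tend to zero, so $G_n$ converges to a Gaussian variable $G$, possibly equal to zero.

If $Q_n$ is tame, then $\cum(Q_n,G_n,\dots,G_n)\to0$ by Lemma \ref{l:mom} $(i)$. So every subsequential limit $(G,Q)$ satisfies $\E[G^jQ]=\E G^j\,\E Q$ for all $j$. Polynomials are dense in $L^2$ of a Gaussian law, and therefore $\E[Q\mid G]=\E Q$. Consequently, $\E[e^{i\xi G_n}X_n]$ converges for every tame $X$, and hence for every $X\in\cA$.

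Apply Lemma \ref{l:alg} to the positive and negative parts of $h-h_\vep$, and note that $\E U_{h-h_\vep}$ converges. We obtain that $\E\exp\{i\xi(G_n+\bar U_{h-h_\vep})\}$ converges. By \eqref{e:mid}, it differs from $\E e^{i\xi\bar U_h}$ by at most $|\xi|(v_\vep-v_0)^{1/2}+o(1)$. Now let $\vep\downarrow0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{s:proof}

Let $h_n(A)$ be the number of copies of $H$ with image $A$. Then $\cN_n=U_{h_n}$, and we write $\psi_n(s):=\psi(h_n,s)$. Use the radius and the stereographic projection of the direction as coordinates. In these coordinates, the intensity of $\cP_n$ and the kernel $h_n$ are definable, jointly in $(\al,n)$.

\medskip\noindent\emph{Step 1: the scale.}
By Proposition \ref{p:trunc} and Lemma \ref{l:int}, there is a function $\hat\psi_n(s)$, definable in $(\al,n,s)$, that is within a factor $C_1:=2C_0$ of $\psi_n(s)$. Define
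$$
a_n:=\sup\{s>0:\hat\psi_n(s)\ge1/(16C_1)\}.
$$
The sphere contains $cn$ disjoint caps of diameter $n^{-1/D}$, and by Lemma \ref{l:geom} the vertices in each cap form a clique. So $\P(\cN_n\ge1)\to1$, which gives $a_n\ge1$ for large $n$. Also $a_n\le Cn^k$, because $\Gamma_2(h_n)\le C|\cP_n|^{2k}$. Since $\psi_n$ is decreasing and $\psi_n(s)\le4\psi_n(2s)$, we get
\begin{equation}\label{e:scale}
c\le\psi_n(a_n)\le1/4 .
\end{equation}
The definable function $n\frac{\mathrm d}{\mathrm dn}\log a_n$ has a limit, which is finite by the polynomial bounds on $a_n$. Hence $a_n$ is regularly varying.

\medskip\noindent\emph{Step 2: tightness.}
By Lemma \ref{l:rep}, $\Gamma_2(h_{Mn})$ dominates a sum of $M$ independent copies of $\Gamma_2(h_n)$, each evaluated on a $\lambda$-thinning of $\cP_n$. Using $\ell(x)\le1-e^{-x}\le2\ell(x)$ and Lemma \ref{l:mom} $(iv)$, we obtain
$$
2\psi_{Mn}(s)\ge1-\big(1-\lambda^{2k}\psi_n(s)\big)^M .
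$$
With $s=a_{Mn}$, this and \eqref{e:scale} give $\psi_n(a_{Mn})\le C/M$. For each fixed $M$ the ratio $a_{Mn}/a_n$ is bounded, so
\begin{equation}\label{e:tight}
\lim_{K\to\infty}\limsup_{n\to\infty}\psi_n(Ka_n)=0 .
\end{equation}

\medskip\noindent\emph{Step 3: convergence.}
Let $h_{n,K}:=h_n^{Ka_n}/a_n$ be the normalized definable truncation. Choose $K_0$ such that $C_0\psi_n(K_0a_n)<1$ for large $n$. For $K\ge K_0$, Proposition \ref{p:trunc} gives $\iota(h_{n,K})\le2K$ and $v(h_{n,K})\le K^2$. It also shows that $h_{n,K}=h_n/a_n$ on all subsets of $\cP_n$ with probability at least $1-C_0\psi_n(Ka_n)$.

Put $b_n:=a_n\E U_{h_{n,K_0}}$. The kernel $(h_{n,K}-h_{n,K_0})_+$ is supported on sets that contain a minimal bad set for the level $K_0a_n$, so its integral is at most $2K$. In the same way, the negative part has integral at most $2K_0$. By \eqref{e:noosc}, $\E U_{h_{n,K}}-b_n/a_n$ converges.

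The polynomials $\Gamma_p(h_{n,K})$ are tame, by Lemma \ref{l:mom}. Proposition \ref{p:conv} and the Cram\'er--Wold device show that
$$
\big(U_{h_{n,K}}-b_n/a_n,\ \Gamma_2(h_{n,K}),\ \Gamma_p(h_{n,K})\big)
$$
converges weakly, also jointly for several graphs. By \eqref{e:tight} and completeness of the Prokhorov metric, the same holds with $h_n/a_n$ in place of $h_{n,K}$. Finally, $\cM_n^p\le\Gamma_p(h_n)\le\cM_n^{p-2}\Gamma_2(h_n)$, and so
$$
0\le\Gamma_p(h_n)^{1/p}-\cM_n\le\Gamma_2(h_n)^{1/2}\sup_{0\le y\le1}(y^{1-2/p}-y).
$$
Letting $p\to\infty$ proves \eqref{e:main}.

\medskip\noindent\emph{Step 4: non-degeneracy.}
Obtain $\cP_n$ from a process $\cP^*$ of twice the intensity by keeping the points $x$ with $\xi_x=1$, where the $\xi_x$ are independent uniform signs. Given $\cP^*$, and for any constant $b$,
$$
\cN_n-b=\sum_{A\subseteq\cP^*}h_n(A)\prod_{x\in A}\frac{1+\xi_x}2-b
$$
is a polynomial of degree at most $k$ in the signs. The squares of its linear coefficients sum to $4^{-k}\Gamma^*$, where $\Gamma^*$ is $\Gamma_2(h_n)$ evaluated on $\cP^*$.

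A polynomial $X$ of degree at most $k$ in independent signs satisfies Bonami's inequality $\E X^4\le9^k(\E X^2)^2$; see \cite[Chapter 9]{OD}. The Paley--Zygmund inequality then gives
$$
\P\big((\cN_n-b)^2\ge4^{-k}\Gamma^*/2\ \big|\ \cP^*\big)\ge9^{-k}/4 .
$$
By \eqref{e:scale}, $\P(\Gamma^*\ge ca_n^2)\ge c$. Thus $\P(|\cN_n-b|\ge ca_n)\ge c$ for every $b$, and $Z$ is not constant.

\medskip\noindent\emph{Step 5: the Gaussian criterion.}
We first note that
\begin{equation}\label{e:third}
Y=0\text{ a.s.}\quad\Longleftrightarrow\quad\E\Gamma_3(h_{n,K})\to0\text{ for all sufficiently large }K .
\end{equation}
Indeed, $\Gamma_3(h_{n,K})\le\Gamma_2(h_{n,K})\cM_n/a_n$ and $\Gamma_3(h_{n,K})$ is uniformly integrable, which gives one direction. The other follows from $\cM_n^3\le\Gamma_3(h_n)$ and \eqref{e:tight}. Let $Z_K$ be the limit of $\bar U_{h_{n,K}}$.

Suppose that $Y=0$ a.s. By Lemma \ref{l:mom} $(ii)$, the middle integral in \eqref{e:split}, taken for $h=h_{n,K}$, is at most $4\vep^{-2}\E\Gamma_3(h_{n,K})\to0$. So for every $\vep$, the variable $Z_K$ is also the limit of centered polynomials with influence at most $2\vep$ and variance at most $K^2$. Its cumulants of order at least three therefore vanish, and it is Gaussian. The variable $Z$ is a weak limit of translates of the $Z_K$, so it is Gaussian too.

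Suppose instead that $\P(Y>0)>0$. Then $\gamma:=\cum_3(Z_K)>0$ for some $K$, by \eqref{e:third} and Lemma \ref{l:mom} $(ii)$. Since $U_{h_{n,K}}\le\cN_n/a_n$,
\begin{equation}\label{e:dom}
Z_K\text{ is stochastically dominated by }Z+c_K\text{ for some constant }c_K .
\end{equation}
All cumulants of $Z_K$ are non-negative. In the moment--cumulant formula we may therefore keep only the partitions into triples. For odd $j$ this gives
$$
\E(Z+c_K)_+^{3j}\ge\E Z_K^{3j}\ge\frac{(3j)!}{6^jj!}\,\gamma^j\ge(cj^2)^j .
$$
For a Gaussian $Z$, the left-hand side would be at most $(Cj^{3/2})^j$. This proves $(ii)$.

Finally, Lemma \ref{l:int} allows us to replace $\E\Gamma_3(h_{n,K})$ in \eqref{e:third} by a function that is definable in $(\al,n,K)$. The condition then defines a definable set of values of $\al$. By o-minimality, this proves $(iii)$. \qed

\section{Scaling exponents}\label{s:exp}

We describe a copy of $H$ by a vector $\tau\in[0,1]^V$, where the vertex $u$ has weight about $n^{\tau_u}$. For $t\ge0$, let $H_t$ be the spanning subgraph of $H$ formed by the edges $uu'$ with $\tau_u+\tau_{u'}\le t$. For $S\subseteq V$, let $c_t(S)$ be the number of components of $H_t$ that meet $S$. Define
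$$
f_\tau(S):=\int_0^1c_t(S)\dif t-2\al\sum_{u\in S}\tau_u,\qquad\phi(\tau):=\min_{\emptyset\ne S\subseteq V}f_\tau(S),\qquad F(\tau):=f_\tau(V)-\tfrac12\phi(\tau).
$$
We will see that $n^{f_\tau(S)}$ is the expected number of suitable placements of $S$. The configurations that occur are thus described by $\cT:=\{\tau:\phi(\tau)\ge0\}$. Put
$$
\kappa:=\max_{\tau\in\cT}f_\tau(V),\qquad\sigma:=\max_{\tau\in\cT}F(\tau),\qquad\cO:=\{\tau\in\cT:F(\tau)=\sigma\}.
$$
These do not depend on $d$. Taking $\tau=0$ shows that $\kappa\ge1$ and $\sigma\ge1/2$. The function $f_\tau(V)$ is the objective of \cite{MSW} after the distances have been optimized, and $F$ is the analogue of the variance exponent for $G(n,p)$ in \cite{Ru}.

\begin{theorem}\label{t:exp}
Let $d\ge2$ and $\al>0$.\\
$(i)$ We have $\log\cN_n/\log n\to\kappa$ in probability, and $cn^\sigma\le a_n\le n^\sigma(\log n)^C$ for large $n$.\\
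$(ii)$ If $\phi>0$ on $\cO$, then $Z$ is Gaussian.\\
$(iii)$ If $\cO$ is finite, then one may take $a_n=n^\sigma$, and $Z$ is Gaussian if and only if $\phi>0$ on $\cO$.
\end{theorem}

When $\cO$ is infinite, we do not compute the slowly varying factor in $a_n$. For the proof, we estimate the moments for each $\tau$ separately and then sum over a grid.

\subsection{Moments}

For $u\neq u'$, let
$$
r_{uu'}:=1\wedge\min\{t:u\text{ and }u'\text{ are connected in }H_t\}.
$$
Then $r_{uu''}\le\max(r_{uu'},r_{u'u''})$. Moreover, $f_\tau(\{u\})=1-2\al\tau_u$, and for $u\notin S\ne\emptyset$,
\begin{equation}\label{e:incr}
f_\tau(S\cup\{u\})-f_\tau(S)=\min_{u'\in S}r_{uu'}-2\al\tau_u .
\end{equation}
So $f_\tau(S)$, $\phi$ and $F$ are continuous and piecewise linear in $\tau$. Replacing $\tau$ by $(1-\vep)\tau$ multiplies each $r_{uu'}$ by at least $1-\vep$, and hence
\begin{equation}\label{e:shrink}
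f_{(1-\vep)\tau}(S)\ge\vep+(1-\vep)f_\tau(S).
\end{equation}
In particular, every $\tau$ lies within distance $C\phi(\tau)_-$ of $\cT$.

Say that a copy has \emph{type} $\tau$ if $n^{\tau_u}\le w_u<e\,n^{\tau_u}$ for all $u\in V$. Let $h_\tau$ be the kernel that counts these copies.

\begin{lemma}\label{l:type}
Uniformly in $\tau$, the kernel $h=h_\tau$ satisfies
$$
\E U_h\le Cn^{f_\tau(V)},\quad\iota(h)\le Cn^{f_\tau(V)-\phi(\tau)},\quad v(h)\le Cn^{2F(\tau)},\quad\P(U_h>0)\le Cn^{\phi(\tau)} .
$$
There is a kernel $0\le\underline h_\tau\le h_n$ that satisfies the same bounds, and also $\E U_{\underline h_\tau}\ge cn^{f_\tau(V)}$ and
$$
\E\Gamma_p(\underline h_\tau)\ge cn^{pf_\tau(V)-(p-1)\phi(\tau)},\qquad p=2,3 .
$$
\end{lemma}

\begin{proof}
Call a family of points indexed by $S$ \emph{admissible} if $C^{-1}n^{\tau_u}\le w_u\le Cn^{\tau_u}$ and
$$
|\theta_u-\theta_{u'}|^D\le Cn^{r_{uu'}-1}\qquad\text{for all distinct }u,u'\in S .
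$$
By Lemma \ref{l:geom} and the triangle inequality along paths of $H$, every copy of type $\tau$ is admissible. Add the points one at a time and use \eqref{e:incr}. This shows that the admissible $S$-families have measure at most $Cn^{f_\tau(S)}$. It also shows that the admissible extensions to $V$ of a given $S$-family have measure at most $Cn^{f_\tau(V)-f_\tau(S)}$. The four upper bounds follow, the third by Lemma \ref{l:mom} $(iii)$.

Put $m_u:=\max(1,n^{\tau_u}/4)$. Let $\underline h_\tau$ count the $V$-families with $m_u\le w_u\le2m_u$ and $|\theta_u-\theta_{u'}|^D\le n^{r_{uu'}-1}/16$ for all distinct $u,u'$. They are admissible. They are also copies of $H$, by Lemma \ref{l:geom}, since $r_{uu'}\le\tau_u+\tau_{u'}$ on edges.

To bound their measure from below, order $V$. Place each $u$ within distance $\eta n^{(r_{uu'}-1)/D}$ of an earlier vertex $u'$ that minimizes $r_{uu'}$. By induction and the ultrametric inequality, every pair $u,u''$ is then within distance $k\eta n^{(r_{uu''}-1)/D}$. For a small constant $\eta$, this gives $\E U_{\underline h_\tau}\ge cn^{f_\tau(V)}$.

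Finally, let $S$ attain $\phi(\tau)$. The sets underlying admissible $S$-families have measure at most $Cn^{\phi(\tau)}$, and the integral of $g_{\underline h_\tau}$ over them is at least $cn^{f_\tau(V)}$. H\"older's inequality and Lemma \ref{l:mom} $(ii)$ give the last bound.
\end{proof}

\subsection{Proof of Theorem \ref{t:exp}}

Put $L:=\log n$. Then $h_n=\sum_\tau h_\tau$, where $\tau$ runs over the grid $([0,1]\cap L^{-1}\mathbb Z)^V$. Call a grid point \emph{relevant} if $n^{\phi(\tau)}\ge L^{-k-1}$. By Lemma \ref{l:type}, with probability tending to one, all copies have relevant types. By \eqref{e:shrink}, a relevant type is within distance $C(\log L)/L$ of $\cT$.

\medskip\noindent\emph{Proof of $(i)$.}
Let $h'$ be the sum of the $h_\tau$ over the relevant types. Then $\E U_{h'}\le n^\kappa L^C$ and $v(h')\le n^{2\sigma}L^C$. The first bound gives the upper estimate for $\cN_n$. The second gives $\psi_n(n^\sigma L^C)\to0$ for a larger $C$, so $a_n\le n^\sigma L^C$ by \eqref{e:scale}.

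If $\tau$ attains $\kappa$, apply Chebyshev's inequality to the polynomial with kernel $\underline h_{(1-\vep)\tau}$. By \eqref{e:shrink}, we get $\cN_n\ge cn^{(1-\vep)\kappa}$ with probability tending to one.

If $\tau\in\cO$, then $\Gamma_2(\underline h_\tau)/n^{2\sigma}$ has mean at least $c$ and influence at most $Cn^{-\phi(\tau)}\le C$. Lemma \ref{l:mom} $(iii)$ gives $\psi_n(n^\sigma)\ge c$, and \eqref{e:tight} gives $a_n\ge cn^\sigma$.

\medskip\noindent\emph{Proof of $(ii)$.}
By compactness, $\rho:=\max_{\cT}(F-\phi/2)<\sigma$. Since $\iota(h')\le n^\rho L^C$, we have
$$
\E\Gamma_3(h')\le Cv(h')\iota(h')\le n^{2\sigma+\rho}L^C=o(a_n^3).
$$
Hence $Y=0$, and Theorem \ref{t:main} $(ii)$ applies.

\medskip\noindent\emph{Proof of $(iii)$.}
Let $\delta(\tau)$ be the distance from $\tau$ to $\cO$. By \eqref{e:shrink}, for large $C_2$ the piecewise linear function $\sigma-F+C_2\phi_-$ is non-negative and vanishes exactly on $\cO$. It is therefore at least $c_2\delta$ for some $c_2>0$.

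Put $\eta:=c_2/(2C_2)$, and discard the types with $L\phi(\tau)<-K-\eta L\delta(\tau)$. Since $\cO$ is finite, the probability that some copy is discarded is at most
$$
C\sum_\tau e^{-K-\eta L\delta(\tau)}\le Ce^{-K}.
$$
The remaining types satisfy $n^{F(\tau)}\le n^\sigma e^{C_2K-c_2L\delta(\tau)/2}$, so their total count has standard deviation at most $Ce^{C_2K}n^\sigma$. Thus $\Gamma_2(h_n)/n^{2\sigma}$ is tight, and $a_n\le Cn^\sigma$ by \eqref{e:scale}. The definable function $a_n/n^\sigma$ then converges to a positive constant.

Suppose that $\phi(\tau)=0$ for some $\tau\in\cO$. Then $\Gamma_3(\underline h_\tau)/n^{3\sigma}$ has mean at least $c$ and influence at most $C$, so it does not tend to zero in probability. It is at most $\cM_n\Gamma_2(h_n)/n^{3\sigma}$. Hence $\P(Y>0)>0$, and $Z$ is not Gaussian. \qed

\section{Stable and Fr\'echet limits}\label{s:stable}

We say that $(H,\al)$ is \emph{local} if, for every $\tau\in\cO$, the edges $uu'$ with $\tau_u+\tau_{u'}<1$ form a connected spanning subgraph of $H$. Equivalently, $\max r_{uu'}<1$ on $\cO$. On $\cT$ we have $\tau_u\le1/(2\al)$, so every $H$ is local when $\al>1$.

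\begin{theorem}\label{t:stable}
Suppose that $\al>1$ or, more generally, that $(H,\al)$ is local.\\
$(i)$ If $\sigma=1/2$, then $Z$ is Gaussian and $Y=0$.\\
$(ii)$ If $\sigma>1/2$, then $Z$ is stable with index $1/\sigma$ and totally skewed to the right. Moreover, $\P(Y\le y)=\exp(-cy^{-1/\sigma})$ for all $y>0$ and some $c>0$.
\end{theorem}

For the star with $m$ leaves, the stable index found in \cite{HOT} is $2\al/m$, and it is produced by single hubs. The next example shows a different mechanism.

\begin{example}\label{ex}
Let $H=K_{2,m}$ with $\al>3/4$ and $m>4\al-1$, and put $\nu:=m/(4\al-1)>1$. Let $P$ be the class with two vertices. Write $x_1\ge x_2$ for the coordinates of $\tau$ on $P$, and $y_1,\dots,y_m$ for the others. By \eqref{e:incr},
\begin{align*}
f_\tau(P)&\le1+\min_iy_i-(2\al-1)(x_1-x_2)-(4\al-1)x_2,\\
f_\tau(V)&\le f_\tau(P)+mx_2-(2\al-1)\textstyle\sum_iy_i .
\end{align*}
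Eliminating $x_2$ gives
$$
f_\tau(V)\le\nu-(\nu-1)f_\tau(P)-\nu(2\al-1)(x_1-x_2)-\Big(2\al-1-\frac1{4\al-1}\Big)\sum_iy_i .
$$
The last bracket is positive. So $f_\tau(V)\le\nu$ on $\cT$, and equality forces $y=0$ and $x_1=x_2=1/(4\al-1)$. At that point all $r_{uu'}$ equal $1/(4\al-1)$, and one checks that $\phi=0$ and $f_\tau(V)=\nu$. Hence $\kappa=\sigma=\nu$, the set $\cO$ is a single point, and $(H,\al)$ is local.

It follows that $(\cN_n-b_n)/n^{\nu}$ has a stable limit of index $(4\al-1)/m$. The optimal copies use two unusually close hubs of weight $n^{1/(4\al-1)}$, far below the largest weight $n^{1/(2\al)}$. If one imposes only $\tau_u\le1/(2\al)$, as in \cite{MSW}, then $f_\tau(V)$ can reach $(m+1)/(2\al)-1$, which exceeds $\nu$.
\end{example}

\begin{proof}[Proof of Theorem \ref{t:stable}]
Fix an integer $M\ge1$. Let $\Sigma_M$ be the disjoint union of $M$ spheres of dimension $D$ and radius $M^{-1/D}$. Let $G_M$ be the union of $M$ independent copies of $\HG(R_{n/M};\al)$, with their directions placed on these spheres. We compare $G_M$ with $G_1$. For a random graph $G$, we write $\Gamma_2(G)$ for the corresponding statistic and $\psi(G):=\E\ell(\Gamma_2(G)/a_n^2)$.

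\medskip\noindent\emph{Step 1: only short edges matter.}
Choose $\eta>0$ with $\max r_{uu'}<1-3\eta$ on $\cO$. By compactness, for large $n$ the relevant types with $\max r_{uu'}\ge1-2\eta$ satisfy $F\le\sigma-c$. By Lemma \ref{l:type}, the value of $\Gamma_2$ for the copies of these types is $o(a_n^2)$ in probability. In a copy of any other relevant type, all weights are $O(n^{1-2\eta})$ and all distances are $O(n^{-2\eta/D})$.

Let $G_M^\circ$ be the subgraph of $G_M$ that keeps the vertices of weight at most $n^{1-\eta}$ and the edges of length at most $n^{-\eta/D}$. The triangle inequality for $\sqrt{\Gamma_2}$ gives $\psi(G_M^\circ)=\psi(G_M)-o(1)$.

For weights up to $n^{1-\eta}$, Lemma \ref{l:geom} gives a description of $G_M$ that is the same for every $M$. The intensity is $(1+o(1))2\al nw^{-2\al-1}\dif w$ times the uniform law on $\Sigma_M$. Two points of the same sphere are adjacent when $|\theta-\theta'|^D\le(1+o(1))2^Dww'/n$. Both errors are uniform.

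\medskip\noindent\emph{Step 2: a common subgraph.}
Let $G,G'$ be $G_1,G_M$ in either order, and let $\Sigma,\Sigma'$ be their direction spaces, which have equal volume. Fix a small $\delta>0$. There are a compact set $O\subset\Sigma$ of relative measure at least $1-\delta$ and an injective smooth map $T$ from a neighborhood of $O$ into $\Sigma'$ that multiplies the length of every tangent vector by a factor in $[1-2\delta,1-\delta]$. To construct them, cover almost all of both spaces by disjoint, nearly isometric charts. Pack the charts of $\Sigma$ with small congruent cubes, and those of $\Sigma'$ with cubes smaller by the factor $1-3\delta/2$. Then map cubes to cubes.

Let $G^-$ be the subgraph of $G^\circ$ obtained by keeping each vertex with direction in $O$ independently with probability $(1-2\delta)^{D+1}$. For large $n$, the image of its vertex set under $(w,\theta)\mapsto(w,T\theta)$ has intensity at most that of $G'$. Its edges are short, so they are mapped to edges of $G'$. We may thus regard $G^-$ as a subgraph of both $G$ and $G'$.

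The law of $G^\circ$ is invariant under the isometry group of $\Sigma$, which is transitive. Hence $\psi(G^-)$ does not change if $O$ is moved by a uniformly random isometry. After this move, each vertex of $G^\circ$ is kept with probability at least $1-C\delta$. Every term of $\Gamma_2$ involves fewer than $2k$ vertices, so Lemma \ref{l:mom} $(iv)$ gives
$$
\psi(G)-C\delta-o(1)\le\psi(G^-)\le\min\{\psi(G),\psi(G')\}.
$$
Exchanging the roles of $G$ and $G'$ shows that $\psi(G)-\psi(G')\to0$.

Now let $\delta\to0$ slowly with $n$. Then $\psi(G^-)$ is within $o(1)$ of both $\psi(G)$ and $\psi(G')$. Since $\Gamma_2(G)/a_n^2$ and $\Gamma_2(G')/a_n^2$ are tight, both $\Gamma_2(G)-\Gamma_2(G^-)$ and $\Gamma_2(G')-\Gamma_2(G^-)$ are $o(a_n^2)$ in probability.

Give the points independent uniform marks that decide membership of $G^-$. The copies that lie in $G$ but not in $G^-$ are then counted by a non-negative kernel $h''$, and $\Gamma_2(h'')\le\Gamma_2(G)-\Gamma_2(G^-)$. By \eqref{e:conc}, their number is within $o(a_n)$ of a constant, in probability. Removing them changes the maximum by at most $\Gamma_2(h'')^{1/2}$. The same statements hold for $G'$.

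\medskip\noindent\emph{Step 3: stability.}
Since $H$ is connected, the count in $G_M$ is the sum of the counts on the $M$ spheres. By Theorem \ref{t:exp} and regular variation, $a_{n/M}/a_n\to M^{-\sigma}$. Step 2 and \eqref{e:main} therefore give a constant $c_M$ such that, for independent copies $(Z_i,Y_i)$ of $(Z,Y)$,
$$
(Z,Y)\overset{d}{=}\Big(M^{-\sigma}\sum_{i=1}^MZ_i+c_M,\ M^{-\sigma}\max_{i\le M}Y_i\Big).
$$
This holds for every $M$. So $Z$ is stable with index $1/\sigma$, and $\P(Y\le y)=\exp(-cy^{-1/\sigma})$ for some $c\ge0$. By Theorem \ref{t:main} $(ii)$, we have $c>0$ exactly when $\sigma>1/2$. Finally, $\E Z_-^2<\infty$ by \eqref{e:dom}, so the L\'evy measure of $Z$ gives no mass to the negative half-line.
\end{proof}

\section{Appendix}

\subsection{Geometry of the hyperbolic random geometric graph}

\begin{lemma}\label{l:geom}
$(i)$ In the coordinates $(w,\theta)\in[1,n]\times S^D$, the intensity of $\cP_n$ is
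$$
c_n\,2\al n\,w^{-2\al-1}\big(1-(w/n)^{4\al/D}\big)^D\dif w\,\pi(\mathrm d\theta),\qquad\text{where }c_n\to1 .
$$
$(ii)$ Two points are adjacent if $|\theta-\theta'|^D\le ww'/n$, and only if $|\theta-\theta'|^D\le2^Dww'/n$. For $w,w'=o(n)$, the exact threshold is $(1+o(1))2^Dww'/n$, uniformly.
\end{lemma}

\begin{proof}
Part $(i)$ is a change of variables. The hyperbolic distance $d_H$ satisfies
$$
\cosh d_H=\cosh(r-r')+\tfrac12\sinh r\,\sinh r'\,|\theta-\theta'|^2 .
$$
With $R=R_n$, adjacency is therefore equivalent to
$$
|\theta-\theta'|^2\le4e^{R-r-r'}J,\qquad J:=\frac{(1-e^{-(R+r-r')})(1-e^{-(R-r+r')})}{(1-e^{-2r})(1-e^{-2r'})}.
$$
Here $e^{R-r-r'}=(ww'/n)^{2/D}$. Since $R+r-r'\ge r$ and $R-r+r'\ge r'$, we have $J\ge1/4$, and $J\to1$ as $r,r'\to\infty$. If $r+r'>R$, then $J\le1$. If $r+r'\le R$, then $|\theta-\theta'|^2\le4e^{R-r-r'}$ holds trivially.
\end{proof}

\begin{lemma}\label{l:rep}
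There is $\lambda\in(0,1)$ with the following property. For every integer $M\ge1$ and all large $n$, the graph $\HG(R_{Mn};\al)$ can be constructed so that it contains, as subgraphs, $M$ vertex-disjoint independent copies of the $\lambda$-thinning of $\HG(R_n;\al)$.
\end{lemma}

\begin{proof}
The stereographic parametrization $\mathsf s$ of a hemisphere by the unit ball of $\R^D$ multiplies distances by factors in $[1,2]$. Let $\mathsf f$ fold $S^D$ onto this hemisphere. The unit ball contains $M$ disjoint balls of radius $M^{-1/D}/4$; let $A_i$ be a similarity from the unit ball onto the $i$th of them.

The maps $T_i:=\mathsf s\circ A_i\circ\mathsf s^{-1}\circ\mathsf f$ have disjoint images and Lipschitz constant at most $M^{-1/D}/2$. The image of $\pi$ under $T_i$ is at most $CM\pi$. Apply $(w,\theta)\mapsto(w,T_i\theta)$ to the $i$th thinned copy. By Lemma \ref{l:geom} $(ii)$, edges are mapped to edges. By Lemma \ref{l:geom} $(i)$, for small $\lambda$ the union of the images is a Poisson process whose intensity is at most that of $\cP_{Mn}$. It remains to add independent points.
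\end{proof}

\subsection{Integrals of definable functions}

By Wilkie's theorem \cite{W}, the real exponential field is o-minimal: every definable subset of $\R$ is a finite union of points and intervals. We use two standard consequences \cite{vdD}. A definable function of one variable is eventually $C^1$ and monotone. Every definable set is a finite union of cells, and the non-empty fibers of an open cell in the last coordinate are intervals with definable endpoints.

We also use the following theorem of Jones and Wilkie \cite[Section 4]{JW}. Let $f$ be definable on an open subset of $\R^m$. Outside a definable set of smaller dimension, its domain is a finite union of open cells, each with the following property. There are definable smooth functions $y=(y_1,\dots,y_q)$ on the cell, with $y_1=f$, that solve a system of $q$ polynomial equations in the variables $\xi_i,e^{\xi_i},y_j,e^{y_j}$ whose Jacobian in $y$ is non-singular. Here $\xi$ is the coordinate on $\R^m$.

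In this situation the $y_j$ are analytic. The functions $\xi_i,e^{\xi_i},y_j,e^{y_j}$ generate a field of finite transcendence degree over $\R$, and by Cramer's rule this field is closed under partial differentiation.

Integrals of definable functions need not be definable; see \cite{CCRS} for this fact and for smaller classes that are closed under integration. The following approximate statement is enough for us. The iteration of logarithmic derivatives in its proof is in the spirit of asymptotic integration in Hardy fields of finite rank \cite{Ro}.

\begin{lemma}\label{l:int}
Let $f:\R^p\times\R^m\to[0,\infty]$ be definable and let $\vep>0$. There is a definable function $I:\R^p\to[0,\infty]$ such that
$$
e^{-\vep}I(z)\le\int f(z,x)\dif x\le e^\vep I(z)\qquad\text{for all }z .
$$
\end{lemma}

\begin{proof}
By Fubini's theorem we may take $m=1$. By induction on $p$ and cell decomposition, we may ignore parameter sets of dimension less than $p$. We may then also ignore definable subsets of $\R^{p+1}$ with empty interior, since their fibers are finite for all other parameters. The sets where $f=0$ or $f=\infty$ are trivial to handle. So it suffices to work on an open cell on which $f$ is positive and analytic, and belongs to a field $\mathbb K$ as above. Let $N$ be the transcendence degree of $\mathbb K$, and write $\partial:=\partial/\partial x$.

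Call an open cell \emph{good} if it carries a definable function $G$, of class $C^1$ in $x$, with $C^{-1}f\le|\partial G|\le Cf$. A good cell splits into finitely many cells on each of which $f/|\partial G|$ is within a factor $e^\vep$ of a constant. On each of these, the integral of $|\partial G|$ over a fiber is the absolute difference of the limits of $G$ at the endpoints, which is definable. It is therefore enough to partition our cell into good cells, up to a set with empty interior.

Define
$$
f_0:=f,\qquad u_0:=x,\qquad f_{j+1}:=\frac{ff_j}{\partial f_j}\in\mathbb K,\qquad u_{j+1}:=\log|f_j| ,
$$
so that $f=f_j\,\partial u_j$. We discard the zeros and poles of these functions. If $\partial f_j\equiv0$ for some $j\le N+1$, then $G=f_ju_j$ works. Otherwise put $p_j:=f_j/f_{j+1}$. Direct computation gives
\begin{equation}\label{e:ids}
\partial u_{j+1}=p_j\,\partial u_j,\qquad\partial f_j=p_jf,\qquad\partial(1/p_j)=(p_{j+1}-1)\,\partial u_j .
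\end{equation}
We will use the following observation twice.

\smallskip
$(\ast)$ \emph{A cell is good if, for some $j$, the oscillation of $u_{j+1}$ on its fibers is uniformly bounded.}
\smallskip

\noindent Indeed, $G=u_j\sup_x|f_j(z,x)|$ works in that case.

The elements $f_0,\dots,f_N$ satisfy a non-trivial polynomial equation with real coefficients. Let $\Delta$ be its degree, and put $\delta:=1/(4\Delta)$.

Consider first the set where $|p_j|\ge\delta$, for some $1\le j\le N$. Where $|p_{j+1}-1|\le1/2$, the function $G=f_{j+1}$ works, by \eqref{e:ids}. On a cell where $|p_{j+1}-1|>1/2$, the function $1/p_j$ is monotone on fibers and bounded by $1/\delta$, and $|\partial u_j|\le2|\partial(1/p_j)|$. Hence $u_j$ has oscillation at most $4/\delta$ on fibers, and $(\ast)$ applies.

It remains to treat the set where $|p_j|<\delta$ for all $1\le j\le N$. At each point, the largest term of the polynomial equation is within a constant factor of another term. So this set splits into finitely many cells, on each of which
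$$
\Big|\sum_{i=0}^Nm_iu_{i+1}\Big|\le C
$$
for some integers $m_i$, not all zero, with $|m_i|\le\Delta$. Let $j$ be the least index with $m_j\ne0$. By \eqref{e:ids}, $|\partial u_{i+1}|\le\delta^{i-j}|\partial u_{j+1}|$ for $j<i\le N$. Therefore
$$
\Big|\partial\sum_{i=0}^Nm_iu_{i+1}\Big|\ge\Big(1-\frac{\Delta\delta}{1-\delta}\Big)|\partial u_{j+1}|\ge\tfrac12|\partial u_{j+1}|>0 .
$$
The sum is thus monotone and bounded on fibers. Hence $u_{j+1}$ has bounded oscillation, and $(\ast)$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDM} B.~B. Bhattacharya, S.~Das, and S.~Mukherjee. Motif estimation via subgraph sampling: the fourth-moment phenomenon. \emph{Ann. Statist.}, 50, 2022.

\bibitem{BP} S.~Bourguin and G.~Peccati. Portmanteau inequalities on the Poisson space: mixed regimes and multidimensional clustering. \emph{Electron. J. Probab.}, 19, 2014.

\bibitem{CCRS} R.~Cluckers, G.~Comte, J.-P. Rolin, and T.~Servi. Mellin transforms of power-constructible functions. arXiv:2304.04538.

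\bibitem{vdD} L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

\bibitem{HLO} C.~Hirsch, R.~Lachi\`eze-Rey, and T.~Owada. Normal approximation for subgraph counts in age-dependent random connection models. arXiv:2505.09318.

\bibitem{HO} C.~Hirsch and T.~Owada. Limit theorems under heavy-tailed scenario in the age dependent random connection models. arXiv:2409.05226.

\bibitem{HOT} C.~Hirsch, T.~Owada, and R.~Tong. Stable and Fr\'echet limit theorem for subgraph functionals in the hyperbolic random geometric graph. arXiv:2601.12677.

\bibitem{HLS} R.~van der Hofstad, J.~S.~H. van Leeuwaarden, and C.~Stegehuis. Optimal subgraph structures in scale-free configuration models. \emph{Ann. Appl. Probab.}, 31, 2021.

\bibitem{JR} S.~Janson and A.~Ruci\'nski. The deletion method for upper tail estimates. \emph{Combinatorica}, 24, 2004.

\bibitem{JW} G.~O. Jones and A.~J. Wilkie. Locally polynomially bounded structures. \emph{Bull. Lond. Math. Soc.}, 40:239--248, 2008.

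\bibitem{KS} O.~Kallenberg and J.~Szulga. Multiple integration with respect to Poisson and L\'evy processes. \emph{Probab. Theory Related Fields}, 83, 1989.

\bibitem{K} D.~Krioukov, F.~Papadopoulos, M.~Kitsak, A.~Vahdat, and M.~Bogu\~n\'a. Hyperbolic geometry of complex networks. \emph{Phys. Rev. E}, 82:036106, 2010.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{LZ} R.~Lata{\l}a and J.~Zinn. Necessary and sufficient conditions for the strong law of large numbers for $U$-statistics. \emph{Ann. Probab.}, 28, 2000.

\bibitem{MSW} R.~Michielan, C.~Stegehuis, and M.~Walter. Optimal subgraphs in geometric scale-free random graphs. arXiv:2404.14972.

\bibitem{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{OY} T.~Owada and D.~Yogeshwaran. Sub-tree counts on hyperbolic random geometric graphs. \emph{Adv. in Appl. Probab.}, 54, 2022.

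\bibitem{Ro} M.~Rosenlicht. The rank of a Hardy field. \emph{Trans. Amer. Math. Soc.}, 280, 1983.

\bibitem{Ru} A.~Ruci\'nski. When are small subgraphs of a random graph normally distributed? \emph{Probab. Theory Related Fields}, 78, 1988.

\bibitem{W} A.~J. Wilkie. Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. \emph{J. Amer. Math. Soc.}, 9:1051--1094, 1996.

\end{thebibliography}

\end{document}
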